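\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Splitting triangles in Feynman graphs]{Bordered determinants and the splitting of triangles in Feynman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Brown and Yeats that splitting a triangle in a Feynman graph preserves its denominator reduction, and hence the presence or absence of a weight drop. The proof uses only row and column operations, and requires no assumption on the valency of the vertices.
\end{abstract}

\maketitle

\section{Introduction}

The calculations of Broadhurst and Kreimer \cite{BK} showed that the residues of many primitive graphs in $\phi^4$ theory are multiple zeta values. At $h$ loops their weight is usually $2h-3$, but for some graphs it is smaller. Brown \cite{Br} found an algebraic mechanism for this. To a graph $G$ with ordered edges he attached polynomials $D_5(G),D_6(G),\ldots$, the denominators which appear as the edge variables are integrated out one at a time. The sequence continues for as long as its terms split into linear factors, and $G$ is said to have a \emph{weight drop} if it reaches zero.

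The main theorem of Brown and Yeats \cite[Theorem 35]{BY} states that the following operation, called \emph{splitting a triangle}, has no effect on the outcome of this process. The rest of the graph is attached at the white vertices.
\begin{center}
\begin{tikzpicture}[scale=0.95,
  blk/.style={circle,fill,inner sep=1.7pt},
  wht/.style={circle,draw,fill=white,inner sep=1.7pt},
  every node/.style={font=\small}]
\node at (-2.7,1.3) {$G$:};
\node[blk,label=right:$X$] (X) at (0,0.4) {};
\node[wht,label=left:$B$] (B) at (-1.4,-1) {};
\node[wht,label=right:$C$] (C) at (1.4,-1) {};
\node[wht] (A) at (-0.9,1.6) {};
\node[wht] (D) at (0.9,1.6) {};
\draw (X)--node[above left]{$1$}(B);
\draw (B)--node[below]{$2$}(C);
\draw (X)--node[above right]{$3$}(C);
\draw (X)--node[left]{$4$}(A);
\draw (X)--node[right]{$5$}(D);
\begin{scope}[xshift=6.8cm]
\node at (-2.5,1.3) {$G'$:};
\node[blk,label=above right:$X$] (X2) at (0,0.8) {};
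\node[blk,label=below right:$Y$] (Y2) at (0,-0.8) {};
\node[wht,label=left:$B$] (B2) at (-1.7,0) {};
\node[wht,label=right:$C$] (C2) at (1.7,0) {};
\node[wht] (A2) at (0,1.9) {};
\node[wht] (D2) at (0,-1.9) {};
\draw (X2)--node[above]{$1$}(B2);
\draw (X2)--node[right]{$2$}(Y2);
\draw (Y2)--node[below]{$3$}(B2);
\draw (X2)--node[left]{$4$}(A2);
\draw (Y2)--node[left]{$5$}(D2);
\draw (X2)--node[above]{$6$}(C2);
\draw (Y2)--node[below]{$7$}(C2);
\end{scope}
\end{tikzpicture}
\end{center}
Precisely, one has
\begin{equation}\label{main}
D_7(G')=\pm D_5(G),
\end{equation}
so the two reductions coincide from that point on, and $G$ has a weight drop if and only if $G'$ does. The operation has since become a standard tool in the study of the $c_2$ invariant \cite{BS,HSSY}, and many of the identities of \cite{BY} were later explained by additive relations between denominators \cite[\S6]{BSY}.

The proof of \eqref{main} in \cite{BY} expands Dodgson polynomials in spanning forest polynomials, and needs a rule for the signs in this expansion as well as contraction--deletion for forests. The edges of $G'$ are eliminated in the order $1,2,3,4,6,7,5$, which relies on the denominators being independent of the order. The result is a difference of two products, which must then be recognized as another expansion of $D_5(G)$.

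The proof given here needs none of these ingredients, nor even the matrix-tree theorem. It rests on the fact that the incidence vectors of an oriented triangle add up to zero. We eliminate the edges in the order in which they are numbered, and $D_7(G')$ comes out as a single product, with the same two factors as $D_5(G)$. The argument also gives more: the vertices $X$ and $Y$ may have any valency, and the edges $4$ and $5$ may lie anywhere in the graph.

\begin{remark}\label{wording}
Theorem 35 of \cite{BY} is worded in terms of graphs which are `linearly reducible' with respect to a list of edges. Its proof there consists of the identity \eqref{main} alone, so the reducibility which it carries from $G'$ to $G$ is the splitting of each successive denominator into linear factors. We prove the theorem in this sense. In \cite{Br} the same words name a stronger condition, on all components of the Landau varieties. The equivalence of weight drops holds under that hypothesis too, since our proof needs no hypothesis. That the stronger condition itself passes from $G'$ to $G$ is proved neither in \cite{BY} nor here.
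\end{remark}

\subsection{Outline}
In \S\ref{sectId} we write Dodgson polynomials as bordered determinants and list three elementary rules for computing with them. In \S\ref{sectWD} we recall the denominator reduction, apply the rules to one triangle and then to two, and compare the answers.

The linear algebra of \S\ref{sectId} is classical. Its use for Dodgson polynomials, including the relations which come from cycles, goes back to \cite{Br} and was developed systematically by Schnetz \cite[\S2]{Sch}. The factorization for a single triangle (Proposition \ref{one}) is also due to Brown; see \cite{Br} and \cite[Example 13]{BS}. It is the first step in \cite{BY} as well, and we reprove it. Our contribution is the calculation in Proposition \ref{two}.

\subsection{Background}
Graphs are connected, and may have multiple edges and self-loops. Orient the edges of a graph $G$ and choose a root vertex. The \emph{incidence vector} $e_i$ of an edge $i$ is the column vector `initial vertex minus final vertex', with the coordinate of the root left out. Let $E$ be the matrix with rows $e_i^T$, let $A$ be the diagonal matrix of the edge variables $\alpha_i$, and put
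\[
M_G=\begin{pmatrix} A & E\\ -E^T & 0\end{pmatrix}.
\]

\begin{definition}
Let $I$ and $J$ be disjoint sets of edges with $|I|=|J|$. The \emph{Dodgson polynomial} $\Psi_G^{I,J}$ is the determinant of $M_G$ with the rows $I$ and the columns $J$ removed.
\end{definition}

Reversing an edge changes the sign of a row of $E$, and moving the root multiplies $E$ on the right by a matrix of determinant $\pm1$. These choices therefore affect only the sign of $\Psi_G^{I,J}$.

For a set of edges $K$, we write
\[
\pi_K=\prod_{i\in K}\alpha_i\ ,\qquad L_K=\sum_{i\in K}\alpha_i^{-1}\,e_ie_i^T\ .
\]

\section{Identities for bordered determinants}\label{sectId}

\begin{definition}
Let $L$ be an $n\times n$ matrix, and let $U$ and $V$ be lists of $k$ column vectors of length $n$, viewed as $n\times k$ matrices. Set
\[
[\,U\mid V\,]_L=\det\begin{pmatrix} L & U\\ -V^T & 0\end{pmatrix}.
\]
\end{definition}

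\begin{lemma}\label{rules}
The bracket has the following properties.
\begin{enumerate}
\item[(i)] It is multilinear and alternating in the vectors of $U$, and likewise in those of $V$.
\item[(ii)] For any vector $w$ and scalar $t$,
\[
[\,U\mid V\,]_{L+tww^T}=[\,U\mid V\,]_L+t\,[\,U,w\mid V,w\,]_L\ .
\]
\item[(iii)] If $z$ is a coordinate vector, then $[\,z,U\mid z,V\,]_L=\pm[\,\overline U\mid \overline V\,]_{\overline L}$, where a bar denotes the removal of that coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), consider
\[
\det\begin{pmatrix} L & U & tw\\ -V^T & 0 & 0\\ -w^T & 0 & 1\end{pmatrix}.
\]
Clearing $tw$ by means of the last row gives the left-hand side, and linearity in the last column gives the right-hand side. For (iii), expand along the column containing $z$ and the row containing $-z^T$, each of which has a single non-zero entry.
\end{proof}

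By repeated use of (ii), $\pi_K[\,U\mid V\,]_{L_K}$ is a polynomial whenever $U$ and $V$ consist of integer vectors. Inside a bracket we allow an edge to stand for its incidence vector.

\begin{lemma}\label{dodgson}
Let $K$ be the set of edges outside $I\cup J$. Then
\[
\Psi_G^{I,J}=\pm\,\pi_K\,[\,I\mid J\,]_{L_K}\ .
\]
\end{lemma}

\begin{proof}
Order the remaining rows of $M_G$ as ($K$, vertices, $J$) and the remaining columns as ($K$, vertices, $I$). Clearing the block below $A_K$ gives
\[
\pm\Psi_G^{I,J}=\det\begin{pmatrix} A_K & E_K & 0\\ -E_K^T & 0 & -E_I^T\\ 0 & E_J & 0\end{pmatrix}
=\pi_K\det\begin{pmatrix} E_K^TA_K^{-1}E_K & -E_I^T\\ E_J & 0\end{pmatrix},
\]
where a subscript denotes restriction to a set of edges. Finally, $E_K^TA_K^{-1}E_K=L_K$.
\end{proof}

\section{Weight drop and double triangles}\label{sectWD}

\subsection{Denominator reduction}
The following definitions are from \cite{Br}; see also \cite[\S4]{BY} and \cite[\S2.4]{BSY}. By the \emph{resultant} in $\alpha$ of $u_1\alpha+u_0$ and $v_1\alpha+v_0$ we mean $u_1v_0-u_0v_1$.

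\begin{definition}\label{def5}
The \emph{five-invariant} ${}^5\Psi_G(i,j,k,l,m)$ of five distinct edges is the resultant in $\alpha_m$ of $\Psi_G^{ij,kl}$ and $\Psi_G^{ik,jl}$. Up to sign, it depends only on the set of five edges.
\end{definition}

The last assertion is standard; for completeness it is checked in Remark \ref{pentad}. Let $K$ be the set of all other edges. Lemmas \ref{dodgson} and \ref{rules}(ii) give $\Psi_G^{ij,kl}=\pm\pi_K\big(\alpha_m[ij\mid kl]+[ijm\mid klm]\big)$, with brackets taken with respect to $L_K$. Hence
\begin{equation}\label{five}
{}^5\Psi_G(i,j,k,l,m)=\pm\pi_K^2\Big([ij\mid kl]\,[ikm\mid jlm]-[ijm\mid klm]\,[ik\mid jl]\Big).
\end{equation}

\begin{definition}
Number the edges of $G$, and let $D_5(G)={}^5\Psi_G(1,2,3,4,5)$. If $D_n(G)$ is a product of two polynomials of degree at most one in $\alpha_{n+1}$, let $D_{n+1}(G)$ be their resultant in $\alpha_{n+1}$. We call $G$ \emph{reducible with respect to $1,\ldots,n$} if $D_n(G)$ is defined. It has a \emph{weight drop} in this reduction if one of $D_5(G),\ldots,D_n(G)$ is zero.
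\end{definition}

The square of $D_{n+1}$ is the discriminant of $D_n$, regarded as a quadratic in $\alpha_{n+1}$. So $D_n$ determines $D_{n+1}$ up to sign, whichever factorization is used, and once a denominator vanishes so do all later ones.

\subsection{Splitting a triangle}
Let $G$ contain a triangle with edges $1=XB$, $2=BC$, $3=XC$, and let $4$ and $5$ be any two other edges. Remove the three edges of the triangle, add a vertex $Y$, and move any subset of the remaining half-edges at $X$ over to $Y$. Then insert the edges
\[
1=XB,\quad 2=XY,\quad 3=YB,\quad 6=XC,\quad 7=YC,
\]
and call the result $G'$. The operation of \cite{BY}, drawn in the introduction, is the case where $X$ has exactly the edges $1,3,4,5$ in $G$, and $5$ is moved to $Y$.

The edges of $G$ other than $1,\ldots,5$ are the same as the edges of $G'$ other than $1,\ldots,7$, and we give them the same variables. In either graph we write $r=e_4$ and $s=e_5$.

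\begin{prop}\label{one}
Let $\Gamma$ be any graph in which the edges $1,2,3$ form a triangle. Let $p,q$ be the incidence vectors of any two of its sides, and let $K$ be the set of edges other than $1,\ldots,5$. Then
\[
D_5(\Gamma)=\pm\pi_K^2\,[\,p,q\mid e_4,e_5\,]_{L_K}\,[\,p,q,e_4\mid p,q,e_5\,]_{L_K}\ .
\]
\end{prop}

\begin{proof}
Take $(i,j,k,l,m)=(1,3,4,5,2)$ in \eqref{five}. Since $e_1\pm e_2\pm e_3=0$, we have $[132\mid452]=0$, which leaves $\pm\pi_K^2\,[13\mid45]\,[142\mid352]$. By the same relation and Lemma \ref{rules}(i), each of the pairs $13$, $12$, $32$ can be replaced by $p,q$ at the cost of a sign.
\end{proof}

From now on $X$ is the root of both $G$ and $G'$. Let $z,b,c$ be the coordinate vectors of the vertices $Y,B,C$ of $G'$. With suitable orientations, the incidence vectors in $G'$ are
\[
e_1=b,\quad e_2=z,\quad e_3=b-z,\quad e_6=c,\quad e_7=c-z .
\]
Let $K$ be the set of edges of $G'$ other than $1,\ldots,7$, and put $\pi=\pi_K$ and $L=L_K$.

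\begin{prop}\label{two}
The graph $G'$ is reducible with respect to $1,\ldots,7$, and $D_7(G')=\pm\pi^2PQ$, where
\[
P=[\,z,b,c\mid z,r,s\,]_L\ ,\qquad Q=[\,z,b,c,r\mid z,b,c,s\,]_L\ .
\]
\end{prop}

\begin{proof}
Put $x=1/\alpha_6$, $y=1/\alpha_7$ and $L'=L+x\,cc^T+y\,(c-z)(c-z)^T$. By Proposition \ref{one},
\[
D_5(G')=\pm(\pi\alpha_6\alpha_7)^2\,[\,z,b\mid r,s\,]_{L'}\,[\,z,b,r\mid z,b,s\,]_{L'}\ .
\]
Expand each bracket by applying Lemma \ref{rules}(ii) twice. Since $z$ occurs to the left of the bar, the new vector $c-z$ on that side may be replaced by $c$. The term in $xy$ then contains $c$ twice and vanishes, so that for both brackets
\[
[\,U\mid V\,]_{L'}=[\,U\mid V\,]_L+(x+y)\,[\,U,c\mid V,c\,]_L-y\,[\,U,c\mid V,z\,]_L\ .
\]
For the first bracket the last term is $-yP$. For the second it is zero, because $z$ already occurs in $V$, and the middle term is $(x+y)Q$. Thus there are $f_0,f_1,g_0$, independent of $\alpha_6$ and $\alpha_7$, such that
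\begin{align*}
D_5(G')&=\pm(\pi\alpha_6\alpha_7)^2\big(f_0+(x+y)f_1-yP\big)\big(g_0+(x+y)Q\big)\\
&=\pm\pi^2\big(\alpha_6(\alpha_7f_0+f_1-P)+\alpha_7f_1\big)\big(\alpha_6(\alpha_7g_0+Q)+\alpha_7Q\big).
\end{align*}
The resultant in $\alpha_6$ is
\[
D_6(G')=\pm\pi^2\,\alpha_7\,\big(\alpha_7(f_0Q-f_1g_0)-PQ\big).
\]
This is again a product of two linear factors, and their resultant in $\alpha_7$ is $\pm\pi^2PQ$.
\end{proof}

\begin{thm}\label{split}
Let $G'$ be obtained from $G$ by splitting a triangle. Then
\[
D_7(G')=\pm D_5(G).
\]
For any ordered set $S$ of the remaining edges, $G'$ is reducible with respect to $1,\ldots,7$ followed by $S$ if and only if $G$ is reducible with respect to $1,\ldots,5$ followed by $S$. In that case $D_{7+n}(G')=\pm D_{5+n}(G)$ for $0\leq n\leq|S|$, and $G$ has a weight drop if and only if $G'$ does.
\end{thm}

\begin{proof}
Apply Lemma \ref{rules}(iii) to $P$ and $Q$:
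\[
D_7(G')=\pm\pi^2\,[\,\bar b,\bar c\mid \bar r,\bar s\,]_{\overline L}\,[\,\bar b,\bar c,\bar r\mid \bar b,\bar c,\bar s\,]_{\overline L}\ .
\]
Removing the coordinate $Y$ amounts to identifying $Y$ with the root $X$. Hence $\bar b,\bar c,\bar r,\bar s$ are the incidence vectors of the edges $1,3,4,5$ of $G$, and $\overline L$ is the matrix $L_K$ of $G$. By Proposition \ref{one}, the right-hand side is $\pm D_5(G)$.

From here on, the two reductions apply the same steps to the same polynomial. If $D_5(G')$ or $D_6(G')$ vanishes then so does $D_7(G')$, so a weight drop in the first steps for $G'$ is seen in $G$ as well.
\end{proof}

\begin{remark}\label{pentad}
The symmetry stated in Definition \ref{def5} can be read off from \eqref{five}. For an invertible symmetric matrix $L$ we have $[\,U\mid V\,]_L=\det L\cdot\det(V^TL^{-1}U)$. Put $g_{ij}=g_{ji}=e_i^TL^{-1}e_j$ and expand the $2\times2$ and $3\times 3$ determinants. For the edges $1,2,3,4,5$, the expression in parentheses in \eqref{five} becomes
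\[
\pm\frac{(\det L)^2}{10}\sum_{\sigma\in S_5}\operatorname{sgn}(\sigma)\,
g_{\sigma_1\sigma_2}\,g_{\sigma_2\sigma_3}\,g_{\sigma_3\sigma_4}\,g_{\sigma_4\sigma_5}\,g_{\sigma_5\sigma_1}\ ,
\]
with one monomial for each of the twelve pentagons on five points. This is alternating in the five edges. Since the brackets are polynomial in the entries of $L$, the symmetry persists when $L$ is singular. The sum over pentagons is Kelley's \emph{pentad} from factor analysis; see \cite{DSS}.
\end{remark}

\end{document}
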